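\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Simple Algorithm for Incremental Strong Connectivity\\ under Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgiadis, Italiano and Parotsidis showed that a digraph with $n$ vertices can be maintained under $m$ edge insertions, in $O(mn)$ total time and linear space, so that queries about its strongly connected components after the failure of one edge or vertex take optimal time. We give a short proof of this theorem, with the same bounds. Our update procedure keeps only a sparse subgraph and a linear order of the vertices, and it repairs both with two graph searches. Everything else is recomputed from the sparse subgraph by static algorithms. The incremental maintenance of the $2$-edge- and $2$-vertex-connected components follows at once.
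\end{abstract}

\section{Introduction}
\label{sec:intro}

An \emph{incremental} graph algorithm receives the edges of a graph one at a time and must be ready to answer queries after each of them. In this paper the graph is directed, and the queries ask what would happen to its strong connectivity if one edge or one vertex failed. We fix some terminology first.

Let $G=(V,E)$ be a simple digraph. Two vertices are \emph{strongly connected} if each reaches the other, and the classes of this relation are the \emph{strongly connected components} (SCCs). A \emph{failure} $\varphi$ is an edge or a vertex, and $G\setminus\varphi$ is what remains when $\varphi$ is deleted. A failure $\varphi\notin\{u,w\}$ \emph{separates} $u$ and $w$ if they are not strongly connected in $G\setminus\varphi$. Two vertices are \emph{$2$-edge-connected} (resp., \emph{$2$-vertex-connected}) if they are joined, in each direction, by two edge-disjoint (resp., internally vertex-disjoint) paths. The maximal sets of pairwise $2$-edge- (resp., $2$-vertex-) connected vertices are the \emph{$2$-edge-} (resp., \emph{$2$-vertex-}) \emph{connected components}. We write $n$ for the number of vertices and $m$ for the final number of edges.

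We are interested in the following queries and worst-case query times.
\begin{itemize}
\item[(i)] Given $\varphi$, count the SCCs of $G\setminus\varphi$, in $O(1)$ time.
\item[(ii)] Given $\varphi$, return the maximum and the minimum size of an SCC of $G\setminus\varphi$, in $O(1)$ time.
\item[(iii)] Given $\varphi$, list the SCCs of $G\setminus\varphi$, in $O(n)$ time.
\item[(iv)] Given $u$, $w$ and $\varphi$, decide whether $\varphi$ separates $u$ and $w$, in $O(1)$ time.
\item[(v)] Given strongly connected vertices $u$ and $w$, list the $k$ edges (resp., vertices) that separate them, in $O(k+1)$ time.
\end{itemize}
Georgiadis, Italiano and Parotsidis first solved the static problem with linear preprocessing time~\cite{static}. They then proved that the same queries can be supported under edge insertions in $O(mn)$ total time and $O(m+n)$ space~\cite{source}. Their proof builds on incremental algorithms for dominator trees~\cite{dyndom} and for bridge decompositions and auxiliary components~\cite{inc2e}. On top of these it maintains a \emph{hyperloop nesting forest}, and most of the effort goes into determining the new parent of each vertex in that forest.

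\smallskip
\noindent{\bf Our Results.}
We give a simpler proof of the theorem of~\cite{source}, for general digraphs, for both kinds of failure, and with the same time and space bounds (Theorem~\ref{thm:main}). We derive it from a stronger statement: within those bounds one can maintain a subgraph with $O(n)$ edges that has the same SCCs as $G$ under every failure (Lemma~\ref{lem:vertices}). The results of~\cite{inc2e,source} on $2$-edge- and $2$-vertex-connected components then need no algorithm of their own (Theorem~\ref{thm:2conn}). We do not revisit the conditional lower bounds of~\cite{source}.

The proof uses no lemma of~\cite{source} and cites no dynamic algorithm. It relies on three static linear-time algorithms: the computation of dominators~\cite{dom}, the query structure of~\cite{static}, and the sparsification routine of~\cite{static}. The first two are also used in~\cite{source}.

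\smallskip
\noindent{\bf Related Work.}
The decremental problem was solved in $O(mn\log n)$ total time and $O(n^2\log n)$ space in~\cite{dec}. For the special case of $2$-edge-connected components, Georgiadis, Giannis and Italiano~\cite{faster} obtained an incremental bound of $O(n^2\log n)$ with the help of Gabow's minset poset~\cite{gabow}. Morse and Kozsik~\cite{mk} study dynamic loop nesting forests in reducible flow graphs. The closest work in method is that of Georgiadis et al.~\cite{lowhigh}. They keep a sparse subgraph that preserves dominators, by adding a few edges to it after each insertion and sparsifying it again, and they also maintain a sparse subgraph that preserves $2$-edge-connectivity. We borrow this scheme of repeated sparsification.

\smallskip
\noindent{\bf Our Technical Contributions.}
The obstacle to repeated sparsification is that a discarded edge may be needed later, when an insertion puts it on a new cycle. Without failures, such edges can be found by a search that is pruned by a topological order, as in the algorithm of Marchetti-Spaccamela, Nanni and Rohnert~\cite{mnr} (see~\cite{hkmst} for SCCs). In~\cite{inc2e} that algorithm is run separately on each member of a changing family of auxiliary graphs. We show that \emph{one} order on the original vertices serves all edge failures, and that after an insertion it is enough to search under \emph{one} failure, namely the last edge that dominates both endpoints of the new edge. As a consequence we maintain no trees, no auxiliary graphs and no loop hierarchy.

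Several other ingredients have precedents. Our order is akin to the weak topological orders of Bourdoncle~\cite{bourdoncle}, and the set $X$ of Section~\ref{sec:update} is a minset in the sense of~\cite{gabow}. The cost of our forward search is charged as in~\cite{dyndom}. Keeping the start vertex of the largest SCC in a merge is an idea from~\cite{inc2e}. Vertex splitting is standard, and a variant of it appears in~\cite{source}.

\section{Dominating edges, certificates and valid orders}
\label{sec:prelim}

Paths may repeat vertices unless they are called simple. If $e$ is not an edge of $G$, then $G\setminus e=G$. We write $G[S]$ for the subgraph induced by $S$, and $G^R$ for the reverse of $G$. A \emph{preserver} of $G$ is a spanning subgraph $K$ that has the same SCCs as $G$, and such that $K\setminus e$ and $G\setminus e$ have the same SCCs for every edge $e$. We use the following static result.

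\begin{theorem}[\cite{static}; part (b) is Theorem 9.1 there]
\label{thm:static}
Given a strongly connected digraph, one can compute in $O(m+n)$ time
\textup{(a)} a data structure of size $O(n)$ that answers queries \textup{(i)--(v)} within the stated bounds, and
\textup{(b)} a preserver with $O(n)$ edges.
\end{theorem}

\noindent{\bf Dominating edges.}
A \emph{flow graph} is a digraph $G$ with a start vertex $s$ that reaches all vertices. An edge $e$ \emph{dominates} $v$ if $s$ does not reach $v$ in $G\setminus e$. We denote by $D(e)$ the set of vertices that $e$ dominates.

\begin{lemma}
\label{lem:dom}
Let $e$ and $f$ be edges of a flow graph $G$.
\begin{itemize}
\item[(a)] A path of $G\setminus e$ that ends in $D(e)$ lies entirely in $D(e)$.
\item[(b)] The tail of $e$ is not in $D(e)$, and the head of $e$ reaches all of $D(e)$ in $G\setminus e$.
\item[(c)] If $e$ dominates the tail of $f$, then $D(f)\subseteq D(e)$.
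\item[(d)] Fewer than $n$ edges dominate a given vertex $v$, and their sets $D(\cdot)$ form a chain under inclusion.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a) and (c) are immediate from the definition. For (b), a simple path from $s$ to the tail of $e$ avoids $e$, while a simple path from $s$ to a vertex of $D(e)$ uses $e$ exactly once. For (d), fix a simple path from $s$ to $v$. It contains all edges that dominate $v$. If $e$ and $f$ are two of them and $e$ comes first, then $e$ dominates the tail of $f$ by (a), and (c) applies.
\end{proof}

\noindent{\bf Certificates.}
We will mostly work with a one-sided version of preservers.

\begin{definition}
A \emph{certificate} of a flow graph $G$ is a spanning subgraph $K$, in which $s$ reaches all vertices, such that for every edge $e$ of $G$:
\begin{itemize}
\item[(C1)] $s$ reaches in $K\setminus e$ every vertex outside $D(e)$;
\item[(C2)] vertices of $D(e)$ that are strongly connected in $G\setminus e$ are strongly connected in $K\setminus e$.
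\end{itemize}
A certificate is \emph{sparse} if it has $O(n)$ edges.
\end{definition}

By (C1), the sets $D(e)$ are the same in $K$ and in $G$. It follows that a certificate of a certificate of $G$ is a certificate of $G$.

\begin{lemma}
\label{lem:sparsify}
A sparse certificate of a flow graph $G$ can be computed in linear time.
\end{lemma}
\begin{proof}
Edges that enter $s$ play no role in the definition, since they lie neither on a simple path from $s$ nor inside a set $D(e)$. So assume that $G$ has none. Add an edge $(v,s)$ for each $v\ne s$, apply Theorem~\ref{thm:static}(b) to the resulting strongly connected digraph $G^+$, and remove the added edges from the output. For an edge $e$ of $G$, the SCCs of $G^+\setminus e$ are $V\setminus D(e)$ and the SCCs of $G\setminus e$ inside $D(e)$. Preserving the former gives (C1), and preserving the latter gives (C2).
\end{proof}

\begin{lemma}
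\label{lem:twosided}
Let $G$ be strongly connected, and take certificates of $G$ and of $G^R$ with the same start vertex $s$. Their union $K$, with the edges oriented as in $G$, is a preserver of $G$.
\end{lemma}
\begin{proof}
Clearly $K$ is strongly connected. Let $Q$ be an SCC of $G\setminus e$. If $s$ does not reach $Q$ in $G\setminus e$, then $Q$ is strongly connected in $K\setminus e$ by (C2) for $G$. If $Q$ does not reach $s$, use (C2) for $G^R$. Otherwise, by (C1) for both graphs, each vertex of $Q$ is strongly connected to $s$ in $K\setminus e$.
\end{proof}

\noindent{\bf Valid orders.}
Our last ingredient sorts the SCCs of all the graphs $G[D(e)]$ topologically at the same time.

\begin{definition}
A linear order $<$ on the vertices of a flow graph $G$ is \emph{valid} if the following holds for every edge $e$ and every $v\in D(e)$: whenever $u$ reaches $v$ in $G\setminus e$ and $v$ does not reach $u$ in $G\setminus e$, we have $u<v$.
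\end{definition}

\section{Updating the certificate after an edge insertion}
\label{sec:update}

In this section $G$ is a flow graph that grows from the single vertex $s$. Each update inserts an edge $(x,y)$ whose tail $x$ is already present. We store the lists of incoming and outgoing edges of each vertex, a sparse certificate $K$, and a valid order $<$, given by the rank of each vertex. Primes refer to the state after the insertion.

\smallskip
\noindent{\bf New vertices.}
If $y$ is a new vertex, we add $(x,y)$ to $K$ and place $y$ last in the order. Since $(x,y)$ is the only edge incident to $y$, this yields a sparse certificate and a valid order of $G'$. From now on we assume that $y$ is already present. Then $D'(e)\subseteq D(e)$ for every old edge $e$, and the new edge dominates no vertex.

\smallskip
\noindent{\bf Overview of the update.}
Call an edge \emph{common} if it dominates both $x$ and $y$ in $G$. Using Lemma~\ref{lem:dom}(d), we single out two edges, either of which may fail to exist:
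\begin{itemize}
\item $f$ is the common edge for which $D(f)$ is smallest;
\item $g$ is the edge dominating $y$ but not $x$ for which $D(g)$ is largest.
\end{itemize}
Let $F$ be the set of vertices that $y$ reaches in $G[D(g)]$. Let $Y$ be the SCC of $y$ in $G\setminus f$, let $z$ be the first vertex of $Y$ in the order, and put
\[
X=\{v : v \text{ reaches } y \text{ in } G'\setminus f\},
\qquad
B=\{v\in X\setminus Y : z<v\}.
\]
We set $F=\emptyset$ if $g$ does not exist, and $B=\emptyset$ if $f$ does not exist. The update is shown in Algorithm~\ref{alg:insert}. The edges leaving $F$ will restore (C1), and the edges entering $B$ will restore (C2). The set $X$ is used only in the analysis.

\begin{algorithm}[ht]
\DontPrintSemicolon
Compute $f$, $g$, $Y$, $z$, $F$ and $B$.\;
Let $J$ consist of $K$, the edge $(x,y)$, and all edges of $G$ with tail in $F$ or head in $B$.\;
Let $K'$ be a sparse certificate of $J$ (Lemma~\ref{lem:sparsify}).\;
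\If{$f$ exists}{
Let $C$ be the SCC of $y$ in $J\setminus f$.\;
Let $V_1=\{v: v<z\}$, $V_2=B\setminus C$, $V_3=C$, and let $V_4$ contain the remaining vertices.\;
List the vertices as $V_1,V_2,V_3,V_4$, keeping the old order within each block.\;
}
\caption{\textsf{Insert}$(x,y)$}
\label{alg:insert}
\end{algorithm}

The next lemma explains why the single failure $f$ can stand in for all common edges.

\begin{lemma}
\label{lem:common}
\textup{(a)} An edge $e$ is common if $y$ reaches a vertex of $D'(e)$ in $G'\setminus e$, or if $e$ dominates the tail of $f$ in $G$. Moreover, every common edge $e$ has the following properties.
\begin{itemize}
\item[(b)] A path of $G'\setminus f$ that ends in $D(f)$ lies in $D(f)$ and avoids $e$. In particular, $X\subseteq D(f)$, all of $X$ reaches $y$ in $G'\setminus e$, the set $Y$ is strongly connected in $G\setminus e$, and the head of $f$ reaches all of $D(f)$ in $G\setminus e$.
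\item[(c)] If $v$ reaches $x$ but not $y$ in $G\setminus e$, then $v\in X$.
\item[(d)] Suppose that $v\in D(e)$ is not strongly connected to $y$ in $G\setminus e$. If $v$ reaches $y$ in $G\setminus e$, then $v<z$. If $y$ reaches $v$ in $G\setminus e$, then $z<v$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) In the first case $e\ne(x,y)$, so Lemma~\ref{lem:dom}(a) in $G'$ gives $x,y\in D'(e)\subseteq D(e)$. In the second case $x,y\in D(f)\subseteq D(e)$ by Lemma~\ref{lem:dom}(c).

(b) No edge of $G\setminus f$ enters $D(f)$ from outside, and neither does $(x,y)$. So the path lies in $D(f)$. This is a subset of $D(e)$, which does not contain the tail of $e$. The four consequences follow, the last one by Lemma~\ref{lem:dom}(b).

(c) A path from $v$ to $x$ in $G\setminus e$ avoids $f$, because the head of $f$ reaches $y$ in $G\setminus e$. Append $(x,y)$ to this path.

(d) By (b), $z$ lies in $D(e)$ and is strongly connected to $y$ in $G\setminus e$. Both claims now follow from the validity of the order.
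\end{proof}

\subsection{Finding the edges to restore}

Let $\mu$ be the sum of the out-degrees of the vertices of $F$ and the in-degrees of the vertices of $B$.

\begin{lemma}
\label{lem:search}
No vertex of $B$ reaches $y$ in $G\setminus f$. Algorithm~\ref{alg:insert} can be executed in $O(n+\mu)$ time.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:common}(d) with $e=f$.

Subdivide every edge of $K$ and compute the dominator tree of the result, in $O(n)$ time~\cite{dom}. The set $D(e)$ consists of the original vertices below the midpoint of $e$, so this tree gives $f$, $g$ and $D(g)$. By (C2), $Y$ is the SCC of $y$ in $K\setminus f$. A forward search from $y$ inside $D(g)$ finds $F$.

To find $B$, search backward from $x$, never using $f$. At a visited vertex $v$, follow all incoming edges of $G$ if $v\notin Y$ and $z<v$, and follow only the incoming edges of $K$ otherwise. Every visited vertex is in $X$, so the full lists are scanned only at vertices of $B$, and the search takes $O(n+\mu)$ time.

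We check that every $v\in B$ is visited. By the first claim, $G\setminus f$ contains a path from $v$ to $x$, and this path lies in $X\setminus Y$. Let $(a,b)$ be one of its edges. If $b$ reaches $a$ in $G\setminus f$, then $a$ reaches $b$ in $K\setminus f$ by (C2). If not, then $b$ does not reach $v$ either, so $z<v<b$ by validity and $b\in B$. In both cases, if $b$ is visited then so is $a$. Hence $v$ is visited.

The remaining steps take time linear in the size of $J$, which is $O(n+\mu)$.
\end{proof}

\begin{lemma}
\label{lem:cert}
The graph $J$, and therefore also $K'$, is a certificate of $G'$.
\end{lemma}
\begin{proof}
Since $s$ reaches all vertices in $K$, we only need to consider an old edge $e$.

For (C1), the vertices outside $D(e)$ are already reached in $K\setminus e$, so let $v\in D(e)\setminus D'(e)$. A simple path from $s$ to $v$ in $G'\setminus e$ must use $(x,y)$. Its part before $(x,y)$ shows that $x\notin D(e)$, so $s$ reaches $x$ in $K\setminus e$. Its part $P$ from $y$ to $v$ lies in $D(e)$ by Lemma~\ref{lem:dom}(a). Thus $e$ dominates $y$ but not $x$, and $D(e)\subseteq D(g)$. So all vertices of $P$ are in $F$, and $J\setminus e$ contains $(x,y)$ and $P$.

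For (C2), it suffices to take an edge $(a,b)$ of $G'\setminus e$ whose endpoints lie in $D'(e)$ and are strongly connected in $G'\setminus e$, and to show that $a$ reaches $b$ in $J\setminus e$. This is clear if $(a,b)=(x,y)$, so let $(a,b)$ be an old edge. If $b$ reaches $a$ in $G\setminus e$, use (C2) for $K$. Otherwise, in $G\setminus e$, the vertex $y$ reaches $a$, and $b$ reaches $x$ but not $y$. The four parts of Lemma~\ref{lem:common} give, in turn, that $e$ is common, $b\notin Y$, $b\in X$ and $z<b$. Hence $b\in B$, and $(a,b)$ is an edge of $J$.
\end{proof}

\subsection{Updating the order}

\begin{lemma}
\label{lem:order}
The order produced by Algorithm~\ref{alg:insert} is valid for $G'$.
\end{lemma}
\begin{proof}
Suppose that $v\in D'(e)$, and that in $G'\setminus e$ the vertex $u$ reaches $v$ but $v$ does not reach $u$. We must show that $u$ precedes $v$ in the new order. If $f$ does not exist, then the path from $u$ to $v$ avoids $(x,y)$ by Lemma~\ref{lem:common}(a). So $u<v$, and the order does not change.

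Now assume that $f$ exists. For the rest of the proof, (a)--(d) refer to Lemma~\ref{lem:common}. By (b) we have $D'(f)=D(f)$, so by Lemma~\ref{lem:cert} the set $C$ is the SCC of $y$ in $G'\setminus f$. Thus $Y\subseteq C\subseteq X$. A simple path from $y$ avoids $(x,y)$, so $y$ reaches all of $C$ in $G\setminus f$, and $C\cap V_1=\emptyset$ by (d) and the choice of $z$. Hence the four blocks partition $V$, and
\[
V_2\cup V_3=B\cup Y=X\setminus V_1 .
\]

\emph{Case 1: $G\setminus e$ contains a path $P$ from $u$ to $v$.}
Then $u<v$, and it is enough to show that $u$ is not in a later block than $v$. This is clear if $u\in V_1$ or $v\in V_4$. So assume that $z\le u<v$ and $v\in X$.

Suppose that $P$ uses $f$. Since $P$ lies in $D(e)$, the edge $e$ is common by (a), and $u$ reaches $y$ in $G\setminus e$ by (b). As $z\le u$, part (d) forces $y$ to reach $u$ in $G\setminus e$. But $v\in X$ reaches $y$ in $G'\setminus e$ by (b), so $v$ reaches $u$, a contradiction.

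Thus $P$ avoids $f$. Then $u\in X$, so both $u$ and $v$ lie in $V_2\cup V_3$. Moreover, $u\in C$ implies $v\in C$, as required.

\emph{Case 2: there is no such path.}
Then, in $G\setminus e$, the vertex $y$ reaches $v$, and $u$ reaches $x$ but not $y$. By (a) and (c), $e$ is common and $u\in X$, so $u\notin V_4$. If $v$ does not reach $y$ in $G'\setminus e$, then $v\notin X$ by (b) and $z<v$ by (d). So $v\in V_4$, and we are done.

Otherwise $G'\setminus e$ contains a closed path $W$ through $y$ and $v$. Since $v$ does not reach $u$ in $G'\setminus e$, neither does $y$. By (b), this has two consequences: $u\notin C$, and $W$ avoids $f$, whose head reaches $u$ in $G\setminus e$. Hence $u\in V_1\cup V_2$ and $v\in C=V_3$.
\end{proof}

\subsection{Bounding the total time}

\begin{lemma}
\label{lem:charge}
Over all insertions, a vertex $v$ belongs at most $n$ times to $F$ and at most $n$ times to $B$, where $n$ is the final number of vertices.
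\end{lemma}
\begin{proof}
Once a vertex is present, the set of edges that dominate it can only shrink. If $v\in F$, then $g$ dominates $v$ in $G$. It no longer does in $G'$, because $s$ reaches $x$ and $y$ reaches $v$ in $G\setminus g$. By Lemma~\ref{lem:dom}(d), this happens fewer than $n$ times.

Next we show that $v\in B$ for at most one inserted edge with a given head $y$. After such an insertion, $v$ reaches $y$ while avoiding any one edge that still dominates $y$, by Lemma~\ref{lem:common}(a) and (b). This property is never lost. So at any later insertion with head $y$, the vertex $v$ already reaches $y$ in the current graph $G\setminus f$, and $v\notin B$ by Lemma~\ref{lem:search}.
\end{proof}

By Lemma~\ref{lem:charge}, the values of $\mu$ add up to at most $2mn$. Together with Lemmas~\ref{lem:search}--\ref{lem:order}, this proves the following theorem.

\begin{theorem}
\label{thm:flow}
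A sparse certificate of a flow graph that grows to $n$ vertices and $m$ edges can be maintained in $O(mn)$ total time and $O(m+n)$ space.
\end{theorem}

\section{Extension to general graphs}
\label{sec:general}

From now on $G$ is an arbitrary digraph on $n$ vertices. We may take it to be empty at first, since initial edges can be inserted one by one. An \emph{instance} is a copy of the algorithm of Theorem~\ref{thm:flow}.

\begin{lemma}
\label{lem:general}
A preserver of $G$ with $O(n)$ edges can be maintained under $m$ edge insertions in $O((m+n)n)$ total time and $O(m+n)$ space.
\end{lemma}
\begin{proof}
One instance keeps track of the SCCs of $G$. Its flow graph consists of $G$, two new vertices $s_0$ and $t$, the edge $(s_0,t)$, and the edges $(t,v)$ for $v\in V$. The start vertex is $s_0$, so $(s_0,t)$ dominates all of $V$. By (C2), after each insertion we obtain the SCCs of $G$ in $O(n)$ time from the certificate with $(s_0,t)$ deleted.

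For each SCC $Q$ we run two more instances, on $G[Q]$ and on $G[Q]^R$, with the same start vertex. Every cycle lies within an SCC, so by Lemma~\ref{lem:twosided} the union of all their certificates is a preserver of $G$. It has $O(n)$ edges.

An edge inserted inside an SCC is passed to the two instances of that SCC. When an insertion merges several SCCs into $Q$, we keep the instances of one with the most vertices and discard the others. We then search $G[Q]$ from the surviving start vertex, and insert each missing edge into the forward instance when the search examines it. At that moment its tail is present, as Section~\ref{sec:update} requires. We do the same in $G[Q]^R$. There are fewer than $n$ merges, so the searches themselves take $O((m+n)n)$ time.

By Theorem~\ref{thm:flow}, an instance that ends its life with $k$ vertices costs $O(k)$ per edge. When it is discarded, its edges move to an instance with at least $2k$ vertices. The charges to any one edge therefore grow at least geometrically and add up to $O(n)$. At any time a vertex or an edge belongs to at most three instances, so the space is linear.
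\end{proof}

\section{Answering queries under edge and vertex failures}
\label{sec:queries}

We first extend Lemma~\ref{lem:general} to vertex failures.

\begin{lemma}
\label{lem:vertices}
Under $m$ edge insertions one can maintain, in $O(mn)$ total time and $O(m+n)$ space, a spanning subgraph $K$ of $G$ with $O(n)$ edges and the same SCCs as $G$, such that $K\setminus\varphi$ and $G\setminus\varphi$ have the same SCCs for every edge or vertex $\varphi$.
\end{lemma}
\begin{proof}
While $G$ has fewer than $n$ edges we take $K=G$. We start the algorithm below only at the $n$th insertion, by replaying the earlier ones. So we may assume that $m\ge n$.

Let $\widehat G$ have two vertices $v^-,v^+$ and an edge $\widehat v=(v^-,v^+)$ for each vertex $v$ of $G$, and an edge $\widehat e=(u^+,w^-)$ for each edge $e=(u,w)$ of $G$. For vertices $u,w\ne\varphi$, the vertex $u$ reaches $w$ in $G\setminus\varphi$ if and only if $u^+$ reaches $w^+$ in $\widehat G\setminus\widehat\varphi$. The same holds when nothing fails.

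Maintain a preserver $H$ of $\widehat G$ by Lemma~\ref{lem:general}, and let $K$ consist of the edges $e$ of $G$ with $\widehat e$ in $H$. Since $H\subseteq\widehat K\subseteq\widehat G$, the graph $\widehat K$ is also a preserver of $\widehat G$. The equivalence above, applied to $G$ and to $K$, completes the proof.
\end{proof}

We can now prove the theorem of~\cite{source}.

\begin{theorem}
\label{thm:main}
A digraph with $n$ vertices can be maintained under edge insertions, deterministically, in $O(mn)$ total time and $O(m+n)$ space, so that after each insertion the queries \textup{(i)--(v)} are answered within their stated worst-case bounds, both for edge failures and for vertex failures.
\end{theorem}
\begin{proof}
Every query has the same answer in $G$ as in the subgraph $K$ of Lemma~\ref{lem:vertices}. After each insertion we compute the SCCs of $K$ and build the structure of Theorem~\ref{thm:static}(a) for each of them. We also record the number of SCCs, the two largest and the two smallest ones, and a spanning out-tree and in-tree of each SCC of $K$ with a common root. This takes $O(n)$ time per insertion.

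An edge that lies in none of these trees changes no SCC when it fails, and we recognize this from its endpoints in $O(1)$ time. Any other failure belongs to $K$ and affects only the SCC that contains it. We query the structure of that SCC and combine its answer with the recorded information on the other SCCs. A query of type (v) is passed to the SCC that contains $u$ and $w$.
\end{proof}

\section{Maintaining the $2$-edge- and $2$-vertex-connected components}
\label{sec:2conn}

In a static digraph, both kinds of components can be computed in linear time~\cite{2ecb,2vcb}. The same holds for a structure that tests in $O(1)$ time whether two strongly connected vertices are $2$-vertex-connected and, if they are not, returns an edge or a vertex that separates them~\cite{2vcb}.

\begin{theorem}
\label{thm:2conn}
The $2$-edge-connected components, the $2$-vertex-connected components and the structure above can be maintained under edge insertions in $O(mn)$ total time and $O(m+n)$ space.
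\end{theorem}
\begin{proof}
By Menger's theorem, two strongly connected vertices $u$ and $w$ are $2$-edge-connected if and only if no edge separates them, and they are $2$-vertex-connected if and only if no edge and no vertex separates them. (If $(u,w)$ is an edge, the two paths from $u$ to $w$ are this edge and a simple path that avoids it.) So both relations, and all separating edges and vertices, are the same in $G$ and in the subgraph $K$ of Lemma~\ref{lem:vertices}. We run the static algorithms on $K$ after each insertion, in $O(n)$ time.
\end{proof}

\end{document}
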